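# Subwords, deterministic complexity, and the Higman embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the finitely generated groups whose word problem is in P, in L, or in NC, by means of embeddings into finitely presented groups. The invariants used are the isodiametric function and the filling length, measured so that a relabelled subword of the word being contracted counts as one letter. The word problem is in P iff the first invariant is bounded for some embedding, and it is in L iff the second is. More generally, the two invariants capture deterministic time up to a polynomial, and deterministic space up to a constant factor, from logarithmic space upward.

## 1. Introduction

Higman's theorem [10] describes recursive enumerability of the word problem without mentioning machines. Birget, Ol'shanskii, Rips and Sapir [5] did the same for NP: the word problem of a finitely generated group is in NP iff the group embeds in a finitely presented group with polynomial Dehn function. See [20] for sharper bounds. Ol'shanskii [14] obtained a counterpart for PSPACE.

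In [2], Birget proposed group theory as a setting for questions such as P versus NP. He simulated circuits by permutations of strings, and obtained a finitely presented group with coNP-complete word problem. The questions on simple groups that motivated [2] have since been answered. The Brin–Thompson group $2V$ has a coNP-complete word problem [4], and a 2026 preprint [16] proves the Boone–Higman conjecture. Neither result is used here.

To our knowledge, the class P has had no description of this kind. The difficulty is that a presentation behaves like a nondeterministic machine. Ol'shanskii avoids it for space by using Savitch's theorem, and remarks in the introduction of [14] that deterministic time has no natural algebraic counterpart. There are deterministic upper bounds [3]: an isodiametric function $D$ leads, by folding, to an algorithm with running time exponential in $D$. But the isodiametric function and the filling length are defined only up to linear terms, so they do not detect polynomial time or logarithmic space.

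We keep these two invariants and change the unit of length. While a word $w$ is being contracted, its subwords are treated as single letters. With this unit, the classes P and L correspond to the smallest possible growth, namely boundedness.

### Some definitions and notation

For a finite alphabet $X$ we write $X^\pm=X\cup X^{-1}$, and $F(X)$ is the free group on $X$. We put $u^v=v^{-1}uv$. Permutations act on the right. Throughout, $w$ is a non-empty word over $X^\pm$, and $n=|w|$. Let $Y\supseteq X$ be a finite alphabet and let $\ell\ge1$.

**Definition 1.1.** A *piece* of $w$ is a word $\theta(v)^{\pm1}$, where $v$ is a subword of consecutive letters of $w$, and $\theta:(X^\pm)^*\to(Y^\pm)^*$ is a monoid morphism sending each letter to a word of length at most $\ell$. For $u\in F(Y)$, let $\|u\|_w$ be the least number of pieces of $w$ with product $u$.

Examples of pieces are $w$ itself, its prefixes, and the words $y^i$ with $y\in Y$ and $|i|\le n$. We omit the subscript $w$ when it is clear. The parameter $\ell$ only serves to make the definitions independent of the presentation. Our constructions all have $\ell=1$.

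**Definition 1.2.** A *contraction* of $v\in F(Y)$ over a set of words $R$ is a factorization
$$v=\prod_{i=1}^N u_ir_iu_i^{-1}\quad\text{in }F(Y),\qquad r_i\in R^{\pm1}.$$
Its *tails* are the elements $v_i=\prod_{j>i}u_jr_ju_j^{-1}$, for $0\le i\le N$. Its *area* is $N$, its *diameter* is $\max\|u_i\|_w$, and its *length* is the maximum of all $\|u_i\|_w$ and $\|v_i\|_w$.

Let $H=\langle Y\mid R\rangle$ be a finite presentation, and let $G\le H$ be generated by $X\subseteq Y$. Let $k:\mathbb N\to[1,\infty)$ be non-decreasing. The embedding $G\le H$ has *subword diameter* $O(k)$ if, for some $\ell$, every word $w$ over $X^\pm$ that is trivial in $G$ has a contraction of diameter $O(k(n))$. *Subword filling length* $O(k)$ is defined in the same way, using length.

The tails are the successive loops in a null-homotopy of $w$. So bounded subword filling length means that $w$ can be contracted through loops made of boundedly many pieces of $w$.

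A language is *accepted* within a time or space bound if a deterministic Turing machine accepts exactly that language, and respects the bound on the accepted inputs. For polynomial time and logarithmic space this gives P and L. The class NC is logspace-uniform.

### Main results

**Theorem 1.3.** *Let $G$ be a finitely generated group.*

1. *The word problem of $G$ is in* P *iff $G$ embeds in a finitely presented group with bounded subword diameter.*
2. *It is in* L *iff $G$ embeds in a finitely presented group with bounded subword filling length.*
3. *It is in* NC *iff $G$ embeds in a finitely presented group in which every trivial word of $G$ has a contraction with both bounded diameter and area $2^{(\log(n+1))^{O(1)}}$.*

Parts 1 and 2 are the case $k=1$ of the following.

**Theorem 1.4.** *Let $G$ be finitely generated, and let $k:\mathbb N\to[1,\infty)$ be non-decreasing.*

1. *The word problem of $G$ is accepted in time $(n+1)^{O(k(n))}$ iff $G$ embeds in a finitely presented group with subword diameter $O(k)$.*
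2. *It is accepted in space $O(k(n)\log(n+1))$ iff $G$ embeds in a finitely presented group with subword filling length $O(k)$.*

Both theorems rest on one embedding result. It says that a logspace family of relations can be treated as if it were finite.

**Theorem 1.5.** *Let $K$ be generated by a finite set $X$, and let $W\in{\rm L}$ be a set of non-empty words that are trivial in $K$. Then there are a group $\widehat K\ge K$, a finite alphabet $Y\supseteq X$ of symbols for elements of $\widehat K$, and a finite set $R$ of words trivial in $\widehat K$, with the following property. Every $w\in W$ has a contraction over $R$ of bounded length (with $\ell=1$) and polynomial area.*

**Corollary 1.6.** *Let $B$ be the finitely presented group with* coNP*-complete word problem of* [2, Theorem 1.1].

1. P = NP *iff $B$ embeds in a finitely presented group with bounded subword diameter.*
2. P = L *iff every finitely generated group that has an embedding with bounded subword diameter also has one with bounded subword filling length.*
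3. P = NC *iff every such group also has an embedding as in Theorem 1.3(3).*

Our bounds concern words over the generators of $G$, filled in $H$, as in the study of relative area in [15]. We do not prove that $H$ can be chosen to satisfy the same bounds for all of its own words. For area, that stronger statement is proved in [5].

Restricting a deduction to polynomially many instances built from the input is an idea with precedents in logic and automata theory, notably the local inference relations of Givan and McAllester [8] and Cook's description of P by pushdown machines [6].

### Overview of the paper

- **Step 1** (Sections 2 and 3). We show that the invariants do not depend on presentations, and derive the upper bounds on complexity.
- **Step 2** (Section 4). We prove Theorem 1.5. Tests and transitions of a counter machine are represented by permutations. Membership of a point in a set is expressed by a commutation relation, in the spirit of the commutation test of [2]. The last step is a form of Higman's rope trick [10].
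- **Step 3** (Section 5). We give short names to arbitrary families of group elements, by the method of [11].
- **Step 4** (Sections 6 and 7). We name the configurations of a machine, or the gates of a circuit, and apply Theorem 1.5 to the relations between the names. Gates take values in $A_5$, as in [1].
- **Step 5** (Section 8). We deduce Corollary 1.6.

## 2. Pieces and contractions

There are $O(n^2)$ pieces of $w$. Hence at most $(n+1)^{Cd}$ elements have $\|u\|\le d$, for a constant $C$ and all $d\geq 1$.

**Lemma 2.1.** *Suppose $v$ has a contraction of length at most $d$.*

1. *Then $v^{-1}$ has one of length at most $2d$, and $uvu^{-1}$ has one of length at most $d+2\|u\|$.*
2. *The element $v$ has a contraction of length at most $d$ and area at most $(n+1)^{Cd}$.*

*Moreover:*

3. *Suppose $\|u_i\|\le d$ for $0\le i\le N$, and each $u_iu_{i+1}^{-1}$ has a contraction of length at most $d$. Then $u_0u_N^{-1}$ has a contraction of length at most $3d$, whatever $N$ is.*

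**Proof.** (1) Invert, or conjugate, the factorization. The new tails are $v_iv^{-1}$, respectively $uv_iu^{-1}$.

(2) If two tails are equal, delete the factors between them.

(3) Concatenate the contractions. Each new tail is a tail of some $u_iu_{i+1}^{-1}$, multiplied by $u_{i+1}u_N^{-1}$. □

**Lemma 2.2.** *Let $G\le H\le H'$, with $H$ and $H'$ finitely presented. Suppose $G\le H$ has subword diameter $O(k)$, for some choice of generators and presentation. Then $G\le H'$ has subword diameter $O(k(Cn))$, for every such choice and some constant $C$. The same holds for subword filling length.*

**Proof.** Let $X'$ and $\langle Y'\mid R'\rangle$ be the new data. Choose a substitution $\psi$ that writes each letter of $X'^\pm$ as a non-empty word over $X^\pm$. Choose a homomorphism $\varphi:F(Y)\to F(Y')$ inducing the inclusion.

Let $w'$ be a trivial word over $X'^\pm$, and put $w=\psi(w')$. Apart from words of bounded length at its two ends, a subword of $w$ is the image of a subword of $w'$. So, for $\ell'$ large enough, $\varphi$ sends every piece of $w$ to a product of three pieces of $w'$.

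Each $\varphi(r)$, for $r\in R$, has a fixed contraction over $R'$. Thus a contraction of $w$ yields a contraction of $\varphi\psi(w')$, with diameter and length larger by at most a constant factor. Finally, change $\varphi\psi(w')$ into $w'$ one letter of $w'$ at a time. The intermediate words are products of two pieces, so Lemma 2.1(3) applies. □

In particular, boundedness of either invariant is a property of the pair $G\le H$. Also, in Theorem 1.3 one may always take $H$ to be Higman's finitely presented group containing all finitely presented groups [10].

**Remark.** Passing to an overgroup is necessary. The group $\langle a,t\mid a^t=a^2\rangle$ is linear over $\mathbb Q$, so its word problem is in L [12]. Its presentation is aspherical, and the standard diagram for $[a,a^{t^m}]$ involves at least $2^m$ distinct cells of the Cayley complex (see [7, §7.4]). Every contraction must use all these cells, so its diameter is at least a constant times $m/\log m$.

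## 3. Complexity of the word problem of an embedded group

**Proposition 3.1.** *The "if" statements of Theorems 1.3 and 1.4 hold.*

**Proof.** A word $w$ is trivial in $G$ iff it has a contraction over $R$.

*Time.* Let $N_d\le F(Y)$ be the subgroup generated by the elements $uru^{-1}$ with $r\in R$ and $\|u\|\le d$. The word $w$ has a contraction of diameter at most $d$ iff $w\in N_d$. The generators of $N_d$ can be listed in time $(n+1)^{O(d)}$. Stallings folding [19] decides membership in time polynomial in their total length. Run this test for $d=1,2,\dots$ until it succeeds.

*Space.* Form an undirected graph whose vertices are the $d$-tuples of pieces of $w$. Join two tuples if their products $v,v'$ satisfy $v=v'$ or $v=uru^{-1}v'$ in $F(Y)$, for some $r\in R^{\pm1}$ and $\|u\|\le d$. Then $w$ has a contraction of length at most $d$ iff a tuple with product $w$ is connected to a tuple with product $1$.

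A vertex is described by $O(d\log(n+1))$ bits. Adjacency is decidable in that much space, because the word problem of a free group is in L [12]. Undirected connectivity is in L [17], so the whole test uses space $O(d\log(n+1))$. Again try $d=1,2,\dots$.

*NC.* We use Ruzzo's theorem [18]: a language accepted by a nondeterministic auxiliary pushdown automaton in logarithmic space and time $2^{(\log n)^{O(1)}}$ is in NC. Our automaton guesses the pairs $(u_i,r_i)$ one at a time. Since the diameter is bounded, each pair takes $O(\log(n+1))$ bits. It pushes the letters of $u_ir_iu_i^{-1}$ on its stack, cancelling freely. At the end it pushes $w^{-1}$, and accepts if the stack is empty. The running time is the area times a polynomial. □

From now on $\ell=1$.

## 4. Simulation of a logspace machine by permutations

In this section we prove Theorem 1.5.

### The machine

A *tape* is a map $t:\mathbb Z\to X^\pm\cup\{\square\}$ with finitely many non-blank values. Let $t[i]$ be the longest blank-free word occupying consecutive cells and ending at cell $i$. It is empty if $t(i)=\square$. Let $\Omega$ be the set of pairs $(t,x)$, where $t$ is a tape and $x=(x_1,\dots,x_m)\in\mathbb Z^m$.

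We use a deterministic machine with finitely many states, acting on $\Omega$. In each non-accepting state it makes one test: it reads either the symbol $t(x_1)$, or the sign of one of $x_1,\dots,x_{m-1}$. Depending on the outcome, it changes its state and adds $0$ or $\pm1$ to one of these counters. It never changes $t$ or $x_m$.

Every language in L is accepted by a deterministic two-way multihead automaton [9]. Storing the head positions in counters, we obtain a machine as above with the following property:

> Started in its initial state $q_0$ at $(t,0)$, the machine accepts iff $t[0]\in W$, and its counters remain $O(|t[0]|+1)$ in absolute value.

The left end of the input is marked by a blank, and the right end is detected by the sign of $x_1$.

### The group

Define permutations of $\Omega$ as follows. The permutation $z_j$ adds $1$ to $x_j$. For $a\in X^\pm$, let $\epsilon_a$ exchange the symbols $a$ and $\square$. The permutation $\pi_a$ replaces $t$ by the tape $t'$ with
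$$t'(i)=t(i+1)\quad(i\ne0),\qquad t'(0)=\epsilon_a(t(1)).$$
We call the $z_j$ and $\pi_a$ *moves*. Each $z_j$ commutes with all the moves.

Let $o\in\Omega$ consist of the blank tape and $x=0$. For $v=a_1\cdots a_i$, the word $\pi(v)=\pi_{a_1}\cdots\pi_{a_i}$ sends $o$ to $(t_v,0)$. Here $t_v$ carries $v$ on cells $1-i,\dots,0$ and is blank elsewhere.

Put $\Phi=K\times\{0,1,2\}$ and $\Xi=\Omega\times\Phi$. We call the last coordinate the *layer*. A permutation of $\Xi$ is *idle* if it fixes layer $0$ pointwise. We use two kinds of permutations of $\Xi$.

- A move $\nu$ acts through the coordinate $\Omega$. It factors as $\nu=\nu^\bullet\nu^\circ$, where $\nu^\circ$ is supported on layer $0$ and $\nu^\bullet$ is idle.
- A *function* $f:\Omega\to{\rm Sym}(\Phi)$ acts by $(p,\phi)f=(p,\phi f(p))$. If $\mu$ is a product of moves, then $\mu f\mu^{-1}$ is the function $p\mapsto f(p\mu)$.

For $g\in K$, let $\gamma_g\in{\rm Sym}(\Phi)$ multiply layer $0$ by $g$ on the right and fix the other layers. We also write $\gamma_g$ for the corresponding constant function. Let $\kappa$ be the constant function that exchanges layers $1$ and $2$. For $Q\subseteq\Omega$, let $\tau_Q$ be the function that is trivial on $Q$ and exchanges layers $0$ and $1$ outside $Q$.

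Let $\mathcal B\le{\rm Sym}(\Xi)$ consist of those $b$ for which there is $\lambda(b)\in K$ with
$$(o,g,0)\,b=(o,g\lambda(b),0)\quad\text{for all }g\in K.$$
Then $\lambda:\mathcal B\to K$ is a homomorphism, so we can form the HNN extension
$$\widehat K=\big\langle\,{\rm Sym}(\Xi)\times K,\ s\ \big|\ s^{-1}bs=b\,\lambda(b)\ \ (b\in\mathcal B)\,\big\rangle .$$
It contains $K$ as the second direct factor. The letter $s$ commutes with every idle permutation, and with every function that is trivial at $o$. Also, $s^{-1}\gamma_as=\gamma_aa$ for $a\in X^\pm$.

The argument below uses finitely many permutations of $\Xi$, and finitely many identities of $\widehat K$, none of which depend on $w$. Let $Y$ consist of $X$, $s$, and symbols for these permutations. Let $R$ consist of these identities.

### Short words and good points

Fix $w=a_1\cdots a_n\in W$. "Bounded" means bounded independently of $w$ and of the point under consideration. A word is *short* if it is literally a concatenation of boundedly many pieces of $w$. Subwords of short words are short.

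Write $u\approx v$ if $\|u\|$ and $\|v\|$ are bounded and $uv^{-1}$ has a contraction of bounded length. By Lemma 2.1, this relation is symmetric, and is preserved by multiplication on either side by short words. By Lemma 2.1(3), it is transitive along chains of **arbitrary** length, provided one bound serves for all the links.

**Lemma 4.1.** *If $u$ and $v$ are short, and every letter of $u$ commutes with every letter of $v$ by a relator in $R$, then $uv\approx vu$.*

**Proof.** Move the letters of $u$ through $v$, one at a time, starting with the last. The intermediate words have the form $u_1v_1yv_2u_2$, where $u=u_1yu_2$ and $v=v_1v_2$. They are short, and consecutive ones differ by one relator. □

A point $p=(t_v,x)$ is *good* if $v$ is a prefix of $w$ and all $|x_j|=O(n)$. Its *name* is the short word
$$\hat p=\pi(v)\,z_1^{x_1}\cdots z_m^{x_m}.$$
For $\xi\in\mathbb Z^m$ write $z^\xi=z_1^{\xi_1}\cdots z_m^{\xi_m}$. A *step* at $p$ is a word $\mu=z^\xi$, or a word $\mu=\pi_a^{-1}z^\xi$ where $a$ is the last letter of $v$; in both cases we require $|\xi_j|\le2$ for all $j$. Then $p\mu$ is good, and Lemma 4.1 gives $\hat p\mu\approx\widehat{p\mu}$.

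For $f\in Y$ put
$$\langle p,f\rangle=s^{\hat pf\hat p^{-1}},$$
and put $\langle p,1\rangle=s$. We say that a set $Q\subseteq\Omega$ is *verified at* $p$ if $\langle p,\tau_Q\rangle\approx s$.

**Lemma 4.2.** *If $\iota\in Y$ is idle and $p$ is good, then $\langle p,\iota\rangle\approx s$.*

**Proof.** For a word $u$ in the moves, let $u^\bullet$ and $u^\circ$ be obtained by decorating each letter. Letters with different decorations commute. Passing through the words $u^\bullet u^\circ u'$, where $\hat p=uu'$, we get $\hat p\approx\hat p^\bullet\hat p^\circ$ from Lemma 4.1.

The letters of $\hat p^\circ$ commute with $\iota$, since the supports are disjoint. Hence $\hat p\iota\hat p^{-1}\approx\hat p^\bullet\iota(\hat p^\bullet)^{-1}$. This is a short word in idle letters, each of which commutes with $s$. □

**Lemma 4.3 (Transfer).** *Let $f,f'$ be functions whose values fix layer $2$ pointwise. Let $\mu$ be a step at a good point $p$, and let $a\in X^\pm\cup\{1\}$. Suppose that $Q$ is verified at $p$, and that*
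$$f(p')=f'(p'\mu)\,\gamma_a\qquad\text{for all }p'\in Q.$$
*Then $\langle p,f\rangle\approx\langle p\mu,f'\rangle^{\gamma_a}$. For fixed $f,f',\mu,a,Q$, the bound depends only on the bounds for $\hat p$ and for the verification of $Q$.*

**Proof.** Define a function $g$ by $f=g\cdot\mu f'\mu^{-1}\cdot\gamma_a$. It is trivial on $Q$, and its values fix layer $2$ pointwise.

The function $\tau=\kappa\tau_Q\kappa$ is trivial on $Q$, and exchanges layers $0$ and $2$ outside $Q$. Therefore $\iota=\tau g\tau$ is idle, and
$$g=\kappa\,\tau_Q\,\kappa\,\iota\,\kappa\,\tau_Q\,\kappa .$$
Each of these seven factors $y$ satisfies $\langle p,y\rangle\approx s$, by hypothesis or by Lemma 4.2. Hence $\langle p,g\rangle\approx s$.

Since $\gamma_a$ commutes with the moves,
$$\hat pf\hat p^{-1}\approx(\hat pg\hat p^{-1})\,\big(\widehat{p\mu}\,f'\,\widehat{p\mu}^{\,-1}\big)\,\gamma_a .$$
Conjugating $s$ by both sides gives the result. □

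We call $Q$ the *condition* of the transfer. The condition $\Omega$ is always verified. Taking $f=\tau_{Q'}$ and $f'=1$ shows that if $Q\subseteq Q'$ and $Q$ is verified at $p$, then so is $Q'$.

### Verification of the tests

**Lemma 4.4.**

1. *A set $\{x_j=\xi_j\text{ for all }j\in J\}$, with $J$ and $\xi$ fixed, is verified at every good point in it. So is the set of points with blank tape.*
2. *For $j<m$, the sets $\{x_j>0\}$ and $\{x_j<0\}$ are verified at every good point in them that has $x_m=0$.*
3. *For $c\in X^\pm\cup\{\square\}$, the set $T_c=\{t(x_1)=c\}$ is verified at every good point in it that has $x_m=0$.*

**Proof.** (1) Let $Q$ be the first set, and put $\xi_j=0$ for $j\notin J$. By Lemma 4.1, $\hat p\approx uz^\xi$, where $u$ is short and contains no $z_j$ with $j\in J$. We have $z^\xi\tau_Qz^{-\xi}=\tau_{Q'}$, where $Q'=\{x_j=0\text{ for all }j\in J\}$. This function commutes with $s$ and with every letter of $u$. The claim follows from Lemma 4.1.

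At a good point with blank tape, $\hat p$ involves only the $z_j$, and the same argument applies.

(2) Write $(x,y)=(x_j,x_m)$, and consider the sets
$$P_0=\{x>0\},\qquad P_1=\{x+y>0\},\qquad P_2=\{x+2y>0\}.$$
They agree on $\{y=0\}$. Start with $\tau_{P_0}$ at a point with $x\ge2$ and $y=0$, and make the following transfers.

- Pass to $\tau_{P_2}$, under the condition $y=0$.
- Apply the step $(x,y)\mapsto(x-2,y+1)$ until $x\in\{0,-1\}$. This step preserves $P_2$, so the condition is $\Omega$.
- If $x=0$, pass to $\tau_{P_1}$ under the condition $x=0$. If $x=-1$, pass to $\tau_{P_1}$ by the step $z_j$, under the condition $x=-1$. This is valid because, for integers, $-1+2y>0$ iff $y>0$.
- Apply the step $(x,y)\mapsto(x+1,y-1)$, which preserves $P_1$, until $y=0$.
- Pass to $\tau_{P_0}$, under the condition $y=0$.

We have replaced $x$ by $\lceil x/2\rceil$. Repeat until $x=1$, and then use $\{x=1,\ y=0\}\subseteq P_0$.

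All the points visited are good, and all the conditions are covered by (1). So one bound serves for all the links of the chain. For $\{x_j<0\}$, replace $x$ by $-x$.

(3) Let $p=(t_{va},x)\in T_c$, and let $\mu=\pi_a^{-1}z_1$. By the definition of $\pi_a$, every $p'\in\Omega$ satisfies
$$p'\in T_c\iff
\begin{cases}p'\mu\in T_c&\text{if }x_1(p')\ne0,\\ p'\mu\in T_{\epsilon_a(c)}&\text{if }x_1(p')=0.\end{cases}$$
Transfer along $\mu$, under whichever of the conditions $x_1>0$, $x_1=0$, $x_1<0$ holds at $p$. That condition is verified by (1) or (2).

After at most $n$ such transfers the tape is blank, and $x_1$ has changed by at most $n$. The current point still lies in the current set, which must therefore be $T_\square$. This set contains all points with blank tape, so (1) finishes the proof. □

### End of the proof of Theorem 1.5

Write $\gamma(v)$ for the word obtained from $v$ by replacing each letter $a$ by $\gamma_a$. We compute one conjugate of $s$ in two ways.

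*Reading the tape.* Define a function by $\Lambda(t,x)=\gamma_{t[x_1]}$, where the word $t[x_1]$ is evaluated in $K$. It is trivial on $T_\square$. On $T_a$ it satisfies $\Lambda(p)=\Lambda(pz_1^{-1})\gamma_a$.

For $0\le i\le n$, let $p_i$ have tape $t_w$, counter $x_1=i-n$, and all other counters $0$. By Lemmas 4.3 and 4.4,
$$\langle p_0,\Lambda\rangle\approx s,\qquad \langle p_i,\Lambda\rangle\approx\langle p_{i-1},\Lambda\rangle^{\gamma_{a_i}}.$$
The chain of short words $\langle p_i,\Lambda\rangle^{\gamma(a_{i+1}\cdots a_n)}$ now gives
$$\langle p_n,\Lambda\rangle\approx s^{\gamma(w)}.\tag{4.1}$$

*Running the machine.* For each state $q$, define a function
$$f_q(t,x)=\begin{cases}1&\text{if the machine, started in state $q$ at $(t,x)$, accepts,}\\ \gamma_{t[0]}&\text{otherwise.}\end{cases}$$
These functions have three properties.

- We have $f_{q_0}=\Lambda$ on $\{x=0\}$. Indeed, if the machine accepts there, then $t[0]\in W$ is trivial in $K$.
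- Suppose an outcome $Q$ of the test in state $q$ leads to state $q'$ and step $\mu$. Then $f_q(p)=f_{q'}(p\mu)$ for all $p\in Q$.
- For an accepting state $q$, we have $f_q=1$.

Follow the accepting computation from $p_n=(t_w,0)$. It visits only good points with $x_m=0$, so its test outcomes are verified by Lemma 4.4, with a common bound. Lemma 4.3 gives
$$\langle p_n,\Lambda\rangle\approx\langle p_n,f_{q_0}\rangle\approx\cdots\approx s.\tag{4.2}$$

*Conclusion.* By (4.1) and (4.2), $s^{-1}\gamma(w)s\approx\gamma(w)$.

On the other hand, $s^{-1}\gamma_as=\gamma_aa$, and the letters of $X$ commute with the $\gamma_a$. Passing through the short words $\gamma(u)\,u\,s^{-1}\gamma(v)s$, where $w=uv$, we obtain $s^{-1}\gamma(w)s\approx\gamma(w)\,w$.

Hence $w\approx1$. The area can be taken polynomial by Lemma 2.1(2). □

## 5. Names for group elements

Let $G=\langle X\rangle$ be a subgroup of a group $D$, and let $S\subseteq D$ be finite. Suppose we are given arbitrary elements $v(w,\beta)\in D$, indexed by non-empty words $w$ and binary strings $\beta$.

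Take a new alphabet $Z=\{\bar a:a\in X^\pm\}\cup\{\mathsf i,\#\}$. Cut $\beta$ into blocks $\beta_1,\dots,\beta_r$ of length $\lceil\log_2(n+1)\rceil$, the last one possibly shorter. Let $N_j$ be the integer with binary expansion $1\beta_j$, so that $N_j\le8n$. The *code* of $(w,\beta)$ is the positive word
$$c(w,\beta)=\bar w\,\#\,\mathsf i^{N_1}\,\#\cdots\#\,\mathsf i^{N_r}.$$
Distinct pairs have distinct codes.

Let $e$ be one more letter. In $D*F(Z\cup\{e\})$, the conjugates $e^{c(w,\beta)}$ freely generate a free group. The assignment
$$e^{c(w,\beta)}\mapsto v(w,\beta)\,e^{c(w,\beta)}$$
extends to an injective homomorphism, since killing $D$ gives a left inverse. Form the corresponding HNN extension, with stable letter $h$. In it, the element $v(w,\beta)$ is represented by the word
$$[w,\beta]=h^{-1}\,e^{c(w,\beta)}\,h\,\big(e^{c(w,\beta)}\big)^{-1},$$
which we call its *name*. This word is literally a concatenation of $O(1+|\beta|/\log(n+1))$ pieces of $w$.

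Let $K$ be the subgroup generated by $X\cup S\cup Z\cup\{e,h\}$.

A *pattern* is a fixed word in the letters of $S$, a symbol for $w$, and symbols for names $[w,\beta^{(1)}],\dots,[w,\beta^{(j)}]$. It comes with a condition on $(w,\beta^{(1)},\dots,\beta^{(j)})$ that is decidable in logarithmic space. An *instance* is the result of substituting a tuple that satisfies the condition.

**Proposition 5.1.** *Suppose all instances of a finite set of patterns are trivial in $K$. Then there is a finite presentation $H=\langle Y\mid R\rangle$, with $Y$ containing the generators of $K$, such that:*

1. *An instance whose binary strings have length at most $\omega$ has a contraction of area $(n+\omega+1)^{O(1)}$ and of length $O(1+\omega/\log(n+1))$, measured by $\|\cdot\|_w$.*
2. *If every trivial word of $G$ has a contraction over $R$, then $G$ embeds in $H$.*

**Proof.** In an instance, the codes are exactly the maximal subwords consisting of positive letters of $Z$. From a code, a logspace machine can read any letter of $w$ and any bit of $\beta$, and the code is at least as long as each of them. So the machine can locate the codes, check their format and the condition, and compare its input with the resulting instance. Thus the instances form a language in L. Apply Theorem 1.5 to it.

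If an instance $\rho$ is a concatenation of $r$ pieces of $w$, then every piece of $\rho$ is a product of at most $r$ pieces of $w$. This proves (1).

Under the hypothesis of (2), there are homomorphisms $G\to H\to\widehat K$ whose composite is the inclusion. □

## 6. Simulation of space-bounded computations

We prove the "only if" part of Theorem 1.4(2), and hence of Theorem 1.3(2).

Let a machine accept the word problem of $G$ in space $O(k(n)\log(n+1))$. Encode its configurations by binary strings in the usual way, recording the state, the work tape, and the input head position in binary. The successor relation is decidable in logarithmic space.

Take $D=G$ and $S=\emptyset$. Put $v(w,\beta)=1$ if $\beta$ is a configuration from which the machine accepts on input $w$. Otherwise let $v(w,\beta)$ be the element of $G$ represented by $w$. Use the patterns

- $w\,[w,\beta]^{-1}$, where $\beta$ is the initial configuration;
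- $[w,\beta]\,[w,\beta']^{-1}$, where $\beta'$ is the successor of $\beta$;
- $[w,\beta]$, where $\beta$ is accepting.

All their instances are trivial. For the first pattern, this is because accepted words are trivial in $G$.

Let $w$ be trivial, with accepting computation $\beta_0,\dots,\beta_N$. Consider the chain
$$w,\ [w,\beta_0],\ \dots,\ [w,\beta_N],\ 1 .$$
Its terms have norm $O(k(n))$. By Proposition 5.1, its links have contractions of length $O(k(n))$. By Lemma 2.1(3), so does $w$. Proposition 5.1(2) then gives the embedding. □

## 7. Simulation of circuits

For time bounds, many deductions must share the same sub-deduction. The point is to perform each of them at only boundedly many base points, so that the conjugators do not accumulate.

A *circuit for $G$* consists of the following data, for each non-empty word $w$. Every binary string $\beta$ is a gate. It is either a boolean constant, or the NAND of two gates $\beta'$ and $\beta''$, its inputs. There is no infinite chain of successive inputs. Some gates are designated as outputs. We require that:

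- the relations "$\beta$ is a given constant", "$\beta$ is the NAND of $\beta'$ and $\beta''$", and "$\beta$ is an output" are decidable in logarithmic space from $w$ and the strings involved;
- if an output gate is true, then $w$ is trivial in $G$;
- if $w$ is trivial in $G$, then some output gate is true.

The *width* of a gate is the greatest length of a string among that gate and the gates it depends on. Its *depth* is the length of a longest chain of inputs below it.

**Proposition 7.1.** *Given a circuit for $G$, there are an embedding of $G$ in a finitely presented group and a constant $C$ with the following property. If $w$ has a true output gate of width $\omega$ and depth $\delta$, then $w$ has a contraction of diameter $O(1+\omega/\log(n+1))$ and area at most $C^{\delta+1}(n+\omega+1)^C$.*

**Proof.** *Values.* Let $S=A_5$ and $\sigma=(12)(34)$. We represent true by $1$ and false by $\sigma$. By the Maurer–Rhodes theorem [13], every map $A_5^2\to A_5$ is given by a word in two variables with constants from $A_5$. Let $\Psi$ be such a word that computes NAND on $\{1,\sigma\}^2$.

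Let $\Delta=G\sqcup\Delta'$, with $\Delta'$ countably infinite, and let $D={\rm Sym}(\Delta)$. The group $G$ acts regularly on itself and trivially on $\Delta'$. Embed $S$ in $D$ by decomposing $\Delta$ into copies of the natural five-point action. Then $\sigma$ has infinitely many $2$-cycles and infinitely many fixed points.

Every element of $G$ is a product of two conjugates of $\sigma$ in $D$. Indeed, every cycle, finite or infinite, is a product of two reflections. So a permutation of the set $G$ is a product of two permutations of order at most $2$. Extend both by one and the same involution of $\Delta'$, having infinitely many $2$-cycles and infinitely many fixed points. The product is unchanged, and both factors become conjugate to $\sigma$.

For each $w$, choose $u,u'\in D$ with $w=\sigma^u\sigma^{u'}$ in $D$.

*Relations.* Apply Section 5 so that $U=[w,00]$ and $U'=[w,01]$ name $u$ and $u'$, and $E_\beta=[w,1\beta]$ names the value of the gate $\beta$. The remaining names are given the value $1$. We represent $1\in S$ by the empty word. Use the patterns

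1. the multiplication table of $S$;
2. $E_\beta\,y^{-1}$, where $\beta$ is a constant with value $y\in\{1,\sigma\}$;
3. $E_\beta\,\Psi(E_{\beta'},E_{\beta''})^{-1}$, where $\beta$ is the NAND of $\beta'$ and $\beta''$;
4. $w^{-1}E_\beta^{\,U}E_\beta^{\,U'}$, where $\beta$ is an output.

All instances are trivial. For pattern 4, if $\beta$ is true then $E_\beta$ and $w$ both represent $1$. If $\beta$ is false, we use the choice of $u$ and $u'$. Let $H=\langle Y\mid R\rangle$ be given by Proposition 5.1.

*Contraction.* Fix $w$ and a true output gate $\beta_0$ of width $\omega$ and depth $\delta$. The instances needed for $\beta_0$ and the gates below it have contractions of diameter at most $d=O(1+\omega/\log(n+1))$ and area at most $A=(n+\omega+1)^{O(1)}$.

Let $N\le F(Y)$ be the subgroup generated by the elements $grg^{-1}$ with $r\in R$ and $\|g\|\le d+1$. Write $g\sim g'$ if $Ng=Ng'$. This relation is preserved by right multiplication. If $x\in S$ and $\rho$ is one of the instances above, then $x\rho\sim x$, using at most $A$ generators of $N$.

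**Claim.** Let $\beta$ be $\beta_0$ or a gate below it, with value $y$ and depth $i$. Then for all $x\in S$,
$$xE_\beta\sim(xy),$$
where $(xy)$ denotes the letter for the product in $S$. At most $C_1^{\,i+1}A$ generators of $N$ are needed, for a constant $C_1$.

For a constant gate, use patterns 2 and 1. For a NAND gate, pattern 3 gives $xE_\beta\sim x\Psi(E_{\beta'},E_{\beta''})$. Read this word from left to right, at each stage replacing the part already read by one element $x'$ of $S$.

- If the next symbol is a constant, use the multiplication table.
- If it is $E_{\beta'}$, use the induction hypothesis at $x'$.
- If it is $E_{\beta'}^{-1}$, use the induction hypothesis at $(x'y'^{-1})$, where $y'$ is the value of $\beta'$.

The symbols $E_{\beta''}^{\pm1}$ are treated in the same way. We end with $(xy)$, by the choice of $\Psi$. The number of stages is the length of $\Psi$, which gives the bound and proves the Claim.

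Taking $x=1$ and $\beta=\beta_0$ shows that $E_{\beta_0}\in N$. If $\rho$ is the instance of pattern 4 for $\beta_0$, then in $F(Y)$ we have
$$w=E_{\beta_0}^{\,U}\,E_{\beta_0}^{\,U'}\,\rho^{-1}.$$
Since $\|U\|$ and $\|U'\|$ are bounded, this gives a contraction with the required diameter and area. Every trivial word has such a contraction, so $G$ embeds in $H$ by Proposition 5.1(2). □

**Proof of Theorem 1.4(1) and Theorem 1.3(1), "only if".** We may assume that the word problem is accepted in time $T=(n+1)^{O(k(n))}$ by a machine with one semi-infinite tape, which accepts with its head on cell $0$.

Use the usual computation tableau, for all times $i\ge0$ and all cells $j\ge0$. A fixed number of bits describe cell $j$ at time $i$. For $i\geq 1$, a fixed NAND circuit computes them from the bits of cells $j-1$, $j$, $j+1$ at time $i-1$. Constants are used at time $0$ and at the left boundary.

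Name each gate by $i$ and $j$ in binary, together with its index in the fixed circuit. All other strings are false constants. The outputs are the gates asserting that cell $0$ holds the accepting state. This is a circuit for $G$.

If $w$ is trivial, there is a true output at some time $i\le T$. It depends only on gates whose time and cell number are $O(T)$. So its width is $O(k(n)\log(n+1))$, and Proposition 7.1 gives diameter $O(k(n))$. □

**Proof of Theorem 1.3(3), "only if".** Take a logspace-uniform family of NAND circuits for the word problem, of polynomial size and polylogarithmic depth. Treat the input gates as constants determined by $w$. This is a circuit for $G$ whose output has width $O(\log(n+1))$ and polylogarithmic depth. Apply Proposition 7.1. □

Together with Proposition 3.1, this completes the proofs of Theorems 1.3 and 1.4.

## 8. Group-theoretic forms of some problems in complexity

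**Proof of Corollary 1.6.** (1) The word problem of $B$ is coNP-complete for polynomial-time conjunctive reductions, and P is closed under these. So it is in P iff P = coNP, that is, iff P = NP. Apply Theorem 1.3(1).

(2) and (3). The forward implications follow from Theorem 1.3. For the converses, let $A\subseteq\{a,b\}^*$ be in P, and put
$$G_A=\langle\,a,b,e,t\ \mid\ [t,e^x]=1\ \ (x\in A)\,\rangle .$$
This is an HNN extension of $F(a,b,e)$. The elements $e^x$, for $x\in F(a,b)$, form a free basis of the normal closure of $e$. So membership in $\langle e^x:x\in A\rangle$ is decidable in polynomial time, by rewriting in this basis. Each Britton reduction just deletes two letters. Hence the word problem of $G_A$ is in P.

Moreover, $x\in A$ iff $[t,e^x]=1$ in $G_A$, and this is a logspace reduction. The hypothesis of (2), respectively (3), together with Theorem 1.3, puts the word problem of $G_A$ in L, respectively NC. The same then holds for $A$. □

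We leave one question open. If the word problem of $G$ is in P, does $G$ embed in a finitely presented group $H$ such that the identity embedding $H\le H$ has bounded subword diameter?
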